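\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=14cm,textheight=22cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmq}[theo]{Remark}
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Asymptotic behavior of convex Cauchy foliations in space-times of arbitrary curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We consider a globally hyperbolic spatially compact space-time of any dimension, with no assumption on its curvature. We prove that the levels of all its quasi-concave times converge in the past, for the Gromov equivariant topology, to one and the same length space. This removes the constant curvature hypothesis from theorems of Belraouti. For smooth times the limit is $\CAT(0)$ when spacelike planes have non-positive curvature. In dimension $2+1$ it is a real tree when the area of the levels tends to zero. If one quasi-concave time has bounded lapse, the limit is canonically a completed space of endpoints of causal curves. We also show that a common limit can be read on the gradient lines of any given quasi-concave time, in every space-time of dimension $2+1$, and in higher dimension when the levels of that time are non-positively curved.

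\tableofcontents

\section{Introduction}
A Cauchy time on a globally hyperbolic spatially compact ($GHC$) space-time $M$ cuts it into compact Riemannian manifolds. Their universal covers carry an isometric action of $\pi_1(M)$, and the limit of these actions in the past is a candidate for the geometry of the initial singularity. Such a limit describes $M$ only if it does not change with the time function. Some restriction on the time is needed for this, since almost lightlike hypersurfaces have very short curves. The restriction studied here is that the time be quasi-concave, which means that its levels are convex: space expands, or at least does not contract, in every direction.

The question comes from the work of Benedetti and Guadagnini \cite{BG} on flat space-times of dimension $2+1$. They observed that the levels of the cosmological time degenerate to a real tree, and conjectured the same behavior for the constant mean curvature ($CMC$) time. The cosmological levels were studied by Bonsante \cite{Bon} in flat space-times of any dimension, and by Benedetti and Bonsante \cite{BB} in the three constant curvature geometries of dimension $2+1$. Andersson \cite{And} proved the conjecture for simplicial space-times, and Belraouti \cite{Bel1} proved it in general by treating all quasi-concave times at once. These include the flat $CMC$ time \cite{ABBZ} and the constant Gauss curvature time \cite{BBZ}.

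The closest earlier work is Belraouti's second paper \cite{Bel2}. It shows that the levels of all quasi-concave times have a common limit in flat space-times of any dimension, and in de Sitter and anti de Sitter space-times of dimension $2+1$. Part of the argument is valid in any curvature, as is pointed out there: distances decrease along the gradient lines towards the past, and so the limit of the marked length spectrum does not depend on the time. The passage from the spectrum to the metric space relies on the model geometries. It uses either the minimality of the tree dual to a measured lamination, or the convergence of gradient lines to the boundary of a convex domain of Minkowski space.

In this article we prove that a common limit exists in every $GHC$ space-time which has a quasi-concave time. We assume no field equation, energy condition, curvature bound or maximality. The class is large: it contains every metric $-N^2dt^2+g_t$ on $]0,+\infty[\,\times S$, where $S$ is a closed manifold, $N$ is any smooth positive function and $g_t$ is any smooth non-decreasing family of Riemannian metrics. In this generality there is no ambient boundary and no preferred time. We replace the cosmological gradient lines by a congruence of broken timelike curves, selected by a minimization. We then compare two quasi-concave times directly, by means of maps which follow the gradient of one time on a part of a level and the gradient of the other on the rest.

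\section{Background and statement of results}
\subsection{Equivariant metric spaces}
A $\Gamma$-space is a metric space with an isometric action of a group $\Gamma$. Its marked spectrum is $\gamma\mapsto\inf_x d(x,\gamma x)$. Following Paulin \cite{Pau}, $\Gamma$-spaces $Y_i$ converge to $Y$ in the \emph{Gromov equivariant topology} if, given finite sets $K\subset Y$, $P\subset\Gamma$ and $\epsilon>0$, there is for all large $i$ a map $x\mapsto x_i$ from $K$ to $Y_i$ with $|d(x_i,\gamma y_i)-d(x,\gamma y)|<\epsilon$ for $x,y\in K$ and $\gamma\in P$. This topology is not Hausdorff.

We will always prove a stronger convergence. Suppose that $\Gamma$-invariant distances $d_i$ on a manifold $X$ converge to a pseudo-distance $d$ in the \emph{compact open topology}, that is, uniformly on compact subsets of $X\times X$. Then $(X,d_i)$ converges in the Gromov equivariant topology to the completion of the metric quotient of $(X,d)$. For an invariant pseudo-distance $d$ we put $\bar d(x,y)=\inf_\gamma d(x,\gamma y)$, and we view $\bar d$ on $X$ or on $X/\Gamma$.

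We use two standard criteria. For $\kappa\leq0$, a complete length space is $\CAT(\kappa)$ if and only if it satisfies the $\CAT(\kappa)$ $4$-point condition, and this condition passes to limits \cite[II.1.11, II.3.9]{BH}. A connected metric space is a real tree if
\begin{equation}\label{fourpoint}
d_{13}+d_{24}\leq\max(d_{12}+d_{34},\,d_{23}+d_{41}),\qquad d_{jk}=d(x_j,x_k),
\end{equation}
for all points $x_1,\dots,x_4$ \cite[Lemma~2.4.13]{Chi}.

\subsection{Slices and quasi-concave times}
Throughout, $M$ is a smooth connected $GHC$ space-time of dimension $n+1$ and $\Gamma=\pi_1(M)$. A \emph{slice} is a compact spacelike $C^1$ hypersurface $R$ met exactly once by each inextendible causal curve. Its preimage $\widetilde R$ in $\widetilde M$ is its universal cover, and $d_R$ denotes the Riemannian distance of $\widetilde R$. We write $R\leq S$ if $R\subset J^-(S)$. A sequence of slices $R_i$ \emph{recedes} if for every slice $S$ we have $R_i\leq S$ for large $i$.

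A Cauchy time is a continuous proper function $T:M\to\,]0,+\infty[$ which is strictly increasing and onto along each inextendible future directed causal curve. We put $S^T_a=T^{-1}(a)$.

\begin{defi}
A Cauchy time $T$ is quasi-concave if, on a neighborhood of $\{T\leq1\}$, it is locally $C^{1,1}$, its gradient is timelike, and $\Hess T\leq0$ on $\ker dT$ almost everywhere. Its lapse is $N=(-\langle\nabla T,\nabla T\rangle)^{-1/2}$. We denote by $\cL$ the set of all levels $S^T_a$, $0<a\leq1$, of all quasi-concave times of $M$.
\end{defi}

The second fundamental form of a level for the future unit normal is $\Pi=-N\Hess T$, so the condition reads $\Pi\geq0$. Since $T$ can be rescaled, it only concerns the past end of $M$. We allow $C^{1,1}$ times in order to include the cosmological times of \cite{Bon,BB}.

\subsection{Congruences}
To compare the distances of different slices one has to identify the slices. A \emph{congruence} based on a slice $S$ is a continuous retraction $p:J^-(S)\to S$ whose fibers, called its lines, are past inextendible piecewise $C^1$ timelike curves starting on $S$. For any slice $R$, following the lines gives a homeomorphism
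$$\sigma^p_R:S\cap J^+(R)\longrightarrow R\cap J^-(S),$$
whose inverse is a restriction of $p$. We keep the same letters for the equivariant lifts of these maps, and we regard $X_p=\widetilde S$ as the space of lifted lines. If $R\leq S$, then
$$d^p_R(x,y)=d_R(\sigma^p_Rx,\sigma^p_Ry)$$
is a $\Gamma$-invariant distance on $X_p$, and the lines of $p$ \emph{cut at $R$} form a congruence based on $R$.

\begin{defi}
The congruence $p$ is expanding if, for every slice $R$, the map $\sigma^p_R$ sends the $1$-Lipschitz curves of $S$ contained in $J^+(R)$ to $1$-Lipschitz curves of $R$. It is monotone if there is a receding sequence $S=S_0\geq S_1\geq\dots$ in $\cL$ such that $p$ cut at $S_k$ is expanding for every $k\geq0$.
\end{defi}

For a monotone congruence we have
\begin{equation}\label{upper}
d^p_R\leq d^p_{S_k}\qquad\text{for every slice }R\leq S_k.
\end{equation}
Thus $d^p_{S_k}$ decreases to a pseudo-distance $d^p_0$, which does not depend on the sequence $(S_k)$. Let $\Sigma_p$ be the completion of the metric quotient of $(X_p,d^p_0)$. Let $\bar\Sigma_p$ be the metric quotient of $(S,\bar d^p_0)$. It is compact, and its points are the closures of the orbits of $\Gamma$ in $\Sigma_p$. By \eqref{upper} the functions $d^p_R$ are equicontinuous, so for them pointwise and compact open convergence are the same.

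The gradient lines of a quasi-concave time $T$ form a monotone congruence $p_T$ based on $S^T_1$ (Corollary~\ref{gradient}). For this congruence we write $X_T$, $\sigma^T_R$, $d^T_R$, $d^T_0$, $\Sigma_T$ and $\bar\Sigma_T$.

\subsection{Statement of results}
The convergence results of \cite{Bel2} can be summarized as follows.

\begin{theo}{\em(\cite[Theorems~2.7 and~2.10]{Bel2})}\label{old}
Let $M$ be a maximal $GHC$ space-time which is either flat, future complete and non elementary, or of dimension $2+1$ and de Sitter of hyperbolic type or anti de Sitter. The lifted levels of every $C^2$ quasi-concave time converge in the Gromov equivariant topology, as time tends to $0$, to the same $\Gamma$-space. It is the completed initial singularity, a $\CAT(0)$ space, in the first case, and the real tree dual to the measured lamination of $M$ in the second.
\end{theo}

Our main result holds in any curvature and any dimension.

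\begin{theo}\label{main}
Let $M$ be a $GHC$ space-time which admits a quasi-concave time. There is a monotone congruence $p$ such that $d^p_{R_i}\to d^p_0$ in the compact open topology for every receding sequence $(R_i)$ in $\cL$. The $\Gamma$-space $\Sigma=\Sigma_p$ is a complete length space, and for every quasi-concave time $T$:
\begin{itemize}
\item[1)] the lifted levels $\widetilde S^T_a$ converge to $\Sigma$ in the Gromov equivariant topology as $a\to0$;
\item[2)] their marked spectra converge to that of $\Sigma$, and the compact levels $S^T_a$ converge to $\bar\Sigma_p$ in the Gromov--Hausdorff topology;
\item[3)] if the $\widetilde S^T_a$, $a\leq 1$, are $\CAT(\kappa)$ with $\kappa\leq0$, then $\Sigma$ is $\CAT(\kappa)$; this is so when $T$ is smooth and the spacelike planes of $M$ have sectional curvature at most $\kappa$;
\item[4)] if $n=2$ and the area of $S^T_a$ tends to $0$ as $a\to0$, then $\Sigma$ is a real tree.
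\end{itemize}
\end{theo}

The $R_i$ may be levels of different times, so the convergence is uniform in the time function. The construction of $p$ involves choices, but the Gromov equivariant topology does not distinguish the resulting spaces (Proposition~\ref{unique}). They are canonically isometric as soon as a single quasi-concave time has bounded lapse.

\begin{theo}\label{lapse}
Let $M$ be a $GHC$ space-time with a quasi-concave time $T$ whose lapse is bounded on $\{T\leq1\}$. One can assign, equivariantly, a point $e(\alpha)\in\Sigma_T$ to each past inextendible causal curve $\alpha$ of $\widetilde M$, in such a way that
$$d_{R_i}(\alpha\cap\widetilde R_i,\beta\cap\widetilde R_i)\longrightarrow d^T_0(e(\alpha),e(\beta))$$
for all such curves $\alpha,\beta$ and every receding sequence $(R_i)$ in $\cL$. For every monotone congruence $p$, the map $e$ induces an equivariant isometry of $\Sigma_p$ onto $\Sigma_T$. In particular $\Sigma$ and all the spaces $\Sigma_{T'}$ are canonically isometric.
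\end{theo}

\begin{rmq}
{\em In the setting of Theorem~\ref{old} the cosmological time is quasi-concave with lapse $1$, and its limit space is the completion of the initial singularity or of the dual tree \cite{Bon,BB}. So Theorem~\ref{lapse} gives back the limits of Theorem~\ref{old}. It also applies to a smooth quasi-concave $CMC$ time, normalized by $\operatorname{tr}\Pi=1/T$, if $\operatorname{Ric}\geq-\Lambda$ on unit timelike vectors. Indeed the lapse satisfies $-\Delta N+(|\Pi|^2+\operatorname{Ric}(\mathbf n,\mathbf n))N=T^{-2}$, where $\mathbf n$ is the unit normal, and the maximum principle gives $N\leq n/(1-n\Lambda T^2)$ for small $T$.}
\end{rmq}

Without a bound on the lapse, we ask whether the gradient lines of a given time can play the role of the congruence of Theorem~\ref{main}.

\begin{theo}\label{lines}
Let $T$ be a quasi-concave time on a $GHC$ space-time $M$, and let $(R_i)$ be a receding sequence in $\cL$. Then, on $X_T$,
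$$\tfrac13\,d^T_0\leq\liminf d^T_{R_i}\leq\limsup d^T_{R_i}\leq d^T_0 .$$
Moreover $d^T_{R_i}\to d^T_0$ in the compact open topology, so that the lifted levels of every quasi-concave time converge to $\Sigma_T$, in each of the following cases:
\begin{itemize}
\item[1)] the lifted levels $\widetilde S^T_a$, $a\leq1$, are $\CAT(0)$;
\item[2)] the set $E\subset\bar\Sigma_T$ of orbit closures which are not locally compact has zero $1$-dimensional Hausdorff measure;
\item[3)] $M$ has dimension $2+1$.
\end{itemize}
\end{theo}

Case 2) occurs for instance if $\Sigma_T$ is locally compact, or if the diameter of $S^T_a$ tends to $0$. Two questions are left open: whether $\frac13$ can always be replaced by $1$ when $n\geq3$, and whether the spaces $\Sigma_T$ are all isometric when no quasi-concave time has bounded lapse.

Finally, in variable curvature it is essential that the convex hypersurfaces be levels of quasi-concave times.

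\begin{prop}\label{example}
For every $n\geq1$ there is a $GHC$ space-time of dimension $n+1$ with a quasi-concave time and a receding sequence of smooth convex slices whose lifts do not converge to $\Sigma$ in the Gromov equivariant topology.
\end{prop}

\section{Expanding congruences}
Let $T$ be a quasi-concave time. On $\{T\leq1\}$ put $\xi=-N^2\nabla T$, so that $dT(\xi)=1$, and let $\varphi^t$ be the flow of $\xi$. A tangent vector decomposes as $v=v^h+dT(v)\xi$ with $v^h\in\ker dT$, and
\begin{equation}\label{split}
\langle v,v\rangle=|v^h|^2-N^2dT(v)^2 .
\end{equation}
The next statement is a pointwise form of \cite[Proposition~4.2]{Bel1}. We give the proof because our times are only $C^{1,1}$.

\begin{prop}\label{expand}
Let $\alpha,\beta$ be Lipschitz curves in $\{T\leq1\}$ such that, for each $s$, the points $\alpha(s)$ and $\beta(s)$ are on the same gradient line and $T(\beta(s))\leq T(\alpha(s))$. Then $|\dot\beta^h|\leq|\dot\alpha^h|$ almost everywhere.
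\end{prop}
\begin{proof}
Let $b<a\leq1$. Since $\xi$ is locally Lipschitz, the map $(t,x)\mapsto\varphi^{t-a}(x)$ is bi-Lipschitz on $[b,a]\times S^T_a$. By Fubini's theorem, for almost every $x\in S^T_a$ the following holds at almost every point of its orbit: $\xi$ is differentiable and
$$\langle\nabla_w\xi,w\rangle=-N^2\Hess T(w,w)\geq0\qquad\text{for }w\in\ker dT.$$
By dominated convergence the flow is differentiable at such an $x$, and for $w\in T_xS^T_a$ the field $w(t)=d\varphi^{t-a}(w)$ solves $\nabla_\xi w=\nabla_w\xi$. It is tangent to the levels, so $|w(t)|$ is non-decreasing. Hence the Lipschitz map $\varphi^{b-a}:S^T_a\to S^T_b$ is $1$-Lipschitz.

Now suppose that $\alpha$ and $\beta$ are differentiable at $s_0$, and put $a=T(\alpha(s_0))$, $b=T(\beta(s_0))$. Slide $\alpha$ into $S^T_a$ and $\beta$ into $S^T_b$ along the flow. The new curves have velocities $\dot\alpha^h(s_0)$ and $\dot\beta^h(s_0)$ at $s_0$, and the second is the image of the first by $\varphi^{b-a}$.
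\end{proof}

\begin{cor}\label{gradient}
The congruence $p_T$ cut at any $S^T_a$, $a\leq1$, is expanding. So $p_T$ is monotone, and every element of $\cL$ is the base of an expanding congruence.
\end{cor}
\begin{proof}
Let $\alpha$ be a Lipschitz curve in $S^T_a\cap J^+(R)$ and let $\beta$ be its projection to the slice $R$ along the flow. Since $\xi$ is transverse to $R$, the curve $\beta$ is Lipschitz. By \eqref{split} and Proposition~\ref{expand}, $|\dot\beta|\leq|\dot\beta^h|\leq|\dot\alpha|$.
\end{proof}

We will use twice the following observation.

\begin{lemm}\label{curves}
Let $f,f_0$ be continuous maps from a compact interval to a metric space, and let $W$ be an open subset of the interval. Suppose that $f_0$ is $1$-Lipschitz, that $f=f_0$ outside $W$, and that $f$ is $1$-Lipschitz on each component of $W$. Then $f$ is $1$-Lipschitz.
\end{lemm}
\begin{proof}
If $[s,t]$ is not contained in $W$, cut it at the first and last points of $[s,t]\setminus W$ and add the three estimates.
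\end{proof}

Let $p$ and $q$ be congruences based on $S$ and on $S'\leq S$. We denote by $p*q$ the congruence based on $S$ whose lines follow $p$ down to $S'$, and then follow $q$.

\begin{prop}\label{glue}
If $p$ and $q$ are expanding, so is $p*q$.
\end{prop}
\begin{proof}
Let $\alpha$ be a $1$-Lipschitz curve in $S\cap J^+(R)$. The curve $\alpha'=\sigma^p_{S'}\circ\alpha$ is $1$-Lipschitz in $S'$. The continuous curve $\sigma^{p*q}_R\circ\alpha$ equals $\sigma^q_R\circ\alpha'$ on the open set where $\alpha'\in I^+(R)$, and equals $\sigma^p_R\circ\alpha$ elsewhere. Apply Lemma~\ref{curves}.
\end{proof}

On the compact slices, any monotone congruence already gives convergence. This rests on the following form of a classical fact.

\begin{lemm}\label{surj}
Let $(Y,d)$ be a compact pseudo-metric space. Let $F_i:Y\to Y$ be surjective maps with $d(F_ix,F_iy)\leq d(x,y)+\epsilon_i$, where $\epsilon_i\to0$. Then $d(F_ix,F_iy)\to d(x,y)$ uniformly.
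\end{lemm}
\begin{proof}
By the diagonal argument of the Arzel\`a--Ascoli theorem, any subsequence has a further subsequence converging uniformly to a $1$-Lipschitz self-map of the metric quotient of $Y$. This map has dense image, so it is onto. A $1$-Lipschitz map of a compact metric space onto itself is an isometry \cite[Theorem~1.6.15]{BBI}.
\end{proof}

\begin{prop}\label{quotient}
Let $p$ be a monotone congruence and $(R_i)$ a receding sequence in $\cL$. Then $\Sigma_p$ is a length space, $\bar d^p_{R_i}\to\bar d^p_0$ uniformly, and the marked spectra of the $\widetilde R_i$ converge to that of $\Sigma_p$.
\end{prop}
\begin{proof}
A minimizing geodesic of $d^p_{S_k}$ from $x$ to $y$ has $d^p_0$-length at most $d^p_{S_k}(x,y)$. So the metric quotient of $(X_p,d^p_0)$ is a length space, and so is its completion.

By exchanging infima we see that $\bar d^p_{S_k}$ decreases to $\bar d^p_0$, uniformly by Dini's theorem, and that the marked spectrum of $\widetilde S_k$ decreases to that of $\Sigma_p$. Choose $k_i,l_i\to\infty$ with $S_{l_i}\leq R_i\leq S_{k_i}$, and an expanding congruence $q_i$ based on $R_i$. The map $F_i=p\circ\sigma^{q_i}_{S_{l_i}}\circ\sigma^p_{R_i}$ is an equivariant homeomorphism of $X_p$, and
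$$d^p_0(F_ix,F_iy)\leq d^p_{R_i}(x,y)\leq d^p_{S_{k_i}}(x,y).$$
Taking $y=\gamma x$ gives the convergence of the spectra, as in \cite{Bel1}. The same inequalities hold for the barred distances, and Lemma~\ref{surj} then shows that $\bar d^p_{R_i}\to\bar d^p_0$ uniformly.
\end{proof}

\section{Past convergence in arbitrary space-times}
In this section we prove Theorem~\ref{main}. Lemma~\ref{surj} is not available on the universal cover, which is not compact, and the limit action of $\Gamma$ need not be proper. We therefore choose the congruence so that, in the limit, no change of its lines can lower the distances any further. The selection is the one used in the ordering principle of Br\'ezis and Browder \cite{BrBr}.

\subsection{Construction of the congruence}\label{construction}
Fix a quasi-concave time $T_0$. Put $S_0=S^{T_0}_1$, $X=\widetilde S_0$ and $\rho_0=d_{S_0}$. The set $\mathcal D$ of pseudo-distances $d\leq\rho_0$ on $X$ is compact for the compact open topology. Choose a dense sequence $(x_j,y_j)$ in $X\times X$ and put
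$$\Psi(d)=\sum_{j\geq1}2^{-j}\frac{d(x_j,y_j)}{1+\rho_0(x_j,y_j)}.$$
The function $\Psi$ is continuous on $\mathcal D$. If $d\leq d'$ and $d\neq d'$, then $\Psi(d)<\Psi(d')$.

We define by induction slices $S_k\in\cL$ and equivariant homeomorphisms $h_k:X\to\widetilde S_k$, starting from the identity $h_0$. Put $\rho_k=h_k^*d_{S_k}$. A \emph{continuation of rank $k$} is a pair $(q,R)$, where $q$ is an expanding congruence based on $S_k$, and $R\in\cL$ satisfies $R\leq S_k$. It defines on $X$ the distance
$$d_{q,R}=(\sigma^q_R\circ h_k)^*d_R\leq\rho_k .$$
Continuations exist by Corollary~\ref{gradient}. Let $m_k$ be the infimum of $\Psi(d_{q,R})$ over all continuations of rank $k$.

The slice of a continuation can be moved as far as we wish into the past without increasing $\Psi$. Indeed, let $q'$ be an expanding congruence based on $R$, and let $R'\in\cL$, $R'\leq R$. Then $(q*q',R')$ is a continuation by Proposition~\ref{glue}, and $d_{q*q',R'}\leq d_{q,R}$. So we can choose a continuation $(q_k,S_{k+1})$ of rank $k$ with
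$$\Psi(d_{q_k,S_{k+1}})\leq m_k+2^{-k},\qquad S_{k+1}\subset I^-(S_k)\cap\{T_0\leq2^{-k}\}.$$
We put $h_{k+1}=\sigma^{q_k}_{S_{k+1}}\circ h_k$, so that $\rho_{k+1}=d_{q_k,S_{k+1}}$.

Let $p$ be the congruence based on $S_0$ whose lines follow $q_k$ between $S_k$ and $S_{k+1}$ for every $k$. These lines are past inextendible because $(S_k)$ recedes. Cut at $S_k$, the congruence $p$ agrees with $q_k*\dots*q_j$ in $J^+(S_{j+1})$, and this set contains any given slice when $j$ is large. By Proposition~\ref{glue}, $p$ cut at $S_k$ is expanding. Hence $p$ is monotone, and $\rho_k=d^p_{S_k}$ decreases to $d^p_0$.

\begin{lemm}\label{squeeze}
Let $k_i\to\infty$, and let $e_i\in\mathcal D$ satisfy $e_i\leq\rho_{k_i}$ and $\Psi(e_i)\geq m_{k_i}$. Then $e_i\to d^p_0$.
\end{lemm}
\begin{proof}
We have $m_k\geq\Psi(\rho_{k+1})-2^{-k}\geq\Psi(d^p_0)-2^{-k}$. So any limit point $e$ of $(e_i)$ satisfies $e\leq d^p_0$ and $\Psi(e)\geq\Psi(d^p_0)$. This forces $e=d^p_0$.
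\end{proof}

\subsection{Convergence and geometry of the limit}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $(R_i)$ be a receding sequence in $\cL$, and choose $k_i\to\infty$ with $R_i\leq S_{k_i}$. The congruence $p$ cut at $S_{k_i}$ and the slice $R_i$ form a continuation of rank $k_i$, whose distance is $d^p_{R_i}$. By Lemma~\ref{squeeze}, $d^p_{R_i}\to d^p_0$. This proves the first assertion and 1). Proposition~\ref{quotient} gives 2) and shows that $\Sigma$ is a length space.

Under the hypothesis of 3), the $\CAT(\kappa)$ $4$-point condition passes from the distances $d^p_{S^T_a}$ to $d^p_0$ and then to $\Sigma$, which is therefore $\CAT(\kappa)$. If $T$ is smooth, the Gauss equation gives $K_M(P)-\det(\Pi|_P)\leq K_M(P)$ for the curvature of a level along a plane $P$. The last claim of 3) follows from the Cartan--Hadamard theorem.

For 4) we use the argument of Besicovitch's inequality \cite{Bes}. Given $a$, the slice $S_k$ is a $1$-Lipschitz image of $S^T_a$ for large $k$, so the area of $S_k$ tends to $0$. A compact set $K\subset X$ projects to $S_0$ with bounded multiplicity, so its area for $\rho_k$ tends to $0$. Hence the image of $K$ in $\Sigma$ has zero $2$-dimensional Hausdorff measure.

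Let $x_1,\dots,x_4\in X$, with indices modulo $4$. Fix $k$ and join $x_j$ to $x_{j+1}$ by a minimizing $\rho_k$-geodesic $c_j$. Since $X$ is simply connected, the $c_j$ are the sides of a continuous map from a square to $X$. Let $K$ be its image, and put
$$w_1=d^p_0(c_1,c_3),\qquad w_2=d^p_0(c_2,c_4),\qquad f=\big(d^p_0(\cdot,c_1),\,d^p_0(\cdot,c_2)\big).$$
By the Poincar\'e--Miranda theorem, $f(K)$ contains $[0,w_1]\times[0,w_2]$. As $f$ is Lipschitz for $d^p_0$, the set $f(K)$ has zero area, so $w_1w_2=0$. If $w_1=0$, then $c_1$ and $c_3$ meet in $\Sigma$, and the triangle inequality through a common point gives
$$d^p_0(x_1,x_3)+d^p_0(x_2,x_4)\leq\rho_k(x_1,x_2)+\rho_k(x_3,x_4).$$
If $w_2=0$, the same sum is at most $\rho_k(x_2,x_3)+\rho_k(x_4,x_1)$. Letting $k\to\infty$ we get \eqref{fourpoint} on a dense subset of $\Sigma$, and so on $\Sigma$. Thus $\Sigma$ is a real tree.
\end{proof}

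\begin{prop}\label{unique}
Let $p$ be constructed as in \S\ref{construction} and let $p'$ be any monotone congruence. There are equivariant homeomorphisms $g_k:X_p\to X_{p'}$ such that $g_k^*d^{p'}_0\to d^p_0$ in the compact open topology. In particular, if $\Sigma$ and $\Sigma'$ both come from this construction, then each is a Gromov equivariant limit of the constant sequence equal to the other.
\end{prop}
\begin{proof}
Let $(S'_j)$ be the slices in the definition of the monotonicity of $p'$. Given $k$, choose $j$ with $S'_j\leq S_k$, and put $g_k=p'\circ\sigma^p_{S'_j}$. Following $p$ from $S_k$ to $S'_j$, and then $p'$, gives an expanding congruence based on $S_k$. For $l\geq j$, it forms with $S'_l$ a continuation of rank $k$, whose distance is $g_k^*d^{p'}_{S'_l}$. Letting $l\to\infty$ we get $g_k^*d^{p'}_0\leq\rho_k$ and $\Psi(g_k^*d^{p'}_0)\geq m_k$. Apply Lemma~\ref{squeeze}.
\end{proof}

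\section{Bi-Lipschitz control along the gradient lines}
In this section and the next we fix a quasi-concave time $T$, and we abbreviate
$$X=X_T,\qquad d_a=d^T_{S^T_a},\qquad d_0=d^T_0,\qquad\delta_R=d^T_R .$$
A slice $R\leq S^T_1$ is the graph of the $\Gamma$-invariant function $u_R=T\circ\sigma^T_R$ on $X$. If $a=\max u_R$, then $\delta_R\leq d_a$. This gives the upper bound in Theorem~\ref{lines}. All our lower bounds come from the following maps.

\begin{prop}\label{maps}
Let $R\in\cL$, $R\leq S^T_1$, let $a=\max u_R$ and let $c$ be a value of $u_R$. There is an equivariant homeomorphism $F=F_{R,c}$ of $X$ such that:
\begin{itemize}
\item[(i)] $F$ is the identity on $\{u_R\leq c\}$;
\item[(ii)] if $x$ and $y$ are joined in $\{u_R\geq c\}$ by a curve of $\delta_R$-length $\ell$, then $d_0(Fx,Fy)\leq\ell$;
\item[(iii)] $d_0(Fx,Fy)\leq d_a(x,y)$ for all $x,y$;
\item[(iv)] $d_0(Fx,x)\leq2\bar d_a(x,z)$ for all $x$ and all $z$ with $u_R(z)\leq c$.
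\end{itemize}
\end{prop}
\begin{proof}
Let $q$ be an expanding congruence based on $R$. On $\{u_R\geq c\}$ put
$$F=p_T\circ\sigma^q_{S^T_c}\circ\sigma^T_R .$$
Both $\widetilde R\cap J^+(\widetilde S^T_c)$ and $\widetilde S^T_c\cap J^-(\widetilde R)$ are identified by $p_T$ with $\{u_R\geq c\}$. So $F$ is a homeomorphism of this set, and it fixes the points where $u_R=c$. Extend it by the identity. Then (i) holds.

Since $q$ is expanding, $F$ sends a curve of $\{u_R\geq c\}$ which is $1$-Lipschitz for $\delta_R$ to a curve which is $1$-Lipschitz for $d_c$. As $d_0\leq d_c$, this gives (ii). Let $\alpha$ be $1$-Lipschitz for $d_a$, and hence for $\delta_R$ and $d_c$. Then $F\circ\alpha$ is $1$-Lipschitz for $d_c$ on each component of $\{u_R\circ\alpha>c\}$, and equals $\alpha$ elsewhere. Lemma~\ref{curves} gives (iii). Finally, if $u_R(z)\leq c$, then $F$ fixes each $\gamma z$, so $d_0(Fx,x)\leq d_0(Fx,F\gamma z)+d_0(\gamma z,x)\leq2d_a(x,\gamma z)$. This is (iv).
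\end{proof}

From now on $(R_i)$ is a receding sequence in $\cL$. We write $\delta_i=\delta_{R_i}$, $u_i=u_{R_i}$ and $a_i=\max u_i$, so that $a_i\to0$. The next statement completes the proof of the inequalities of Theorem~\ref{lines}.

\begin{cor}\label{three}
There is a sequence $\epsilon_i\to0$ such that $d_0\leq3\delta_i+4\epsilon_i$ on all of $X\times X$.
\end{cor}
\begin{proof}
By Proposition~\ref{quotient}, $\epsilon_i=\sup|\bar d_{a_i}-\bar\delta_i|$ tends to $0$. Join $x$ to $y$ by a minimizing $\delta_i$-geodesic, and let $z$ be a point of it where $u_i$ is smallest. Apply (ii) and (iv) with $c=u_i(z)$:
$$d_0(x,y)\leq\delta_i(x,y)+2\bar d_{a_i}(x,z)+2\bar d_{a_i}(z,y)\leq3\delta_i(x,y)+4\epsilon_i.\qedhere$$
\end{proof}

\section{Past convergence along the gradient lines}
In view of the upper bound, to prove that $\delta_i\to d_0$ it is enough to show that $d_0(x,y)\leq\liminf\delta_i(x,y)$ for fixed $x,y$. We may assume that $\delta_i(x,y)$ converges, and then pass to subsequences freely.

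\subsection{The bounded lapse case}
Here we follow the idea used for flat space-times in \cite{Bel2}, namely that the causal past of a point shrinks as the point approaches the singularity.

\begin{proof}[Proof of Theorem~\ref{lapse}]
Suppose that $N\leq C$. Let $R\leq S^T_1$ be a slice, and let $\alpha$ be a past directed causal curve of $\widetilde M$ from a point $m$, with $T(m)\leq a\leq1$, to a point $m'\in\widetilde R$. Let $\beta$ be the projection of $\alpha$ to $\widetilde R$ along the gradient lines. Since $\alpha$ lies in $J^+(\widetilde R)$, Proposition~\ref{expand} and \eqref{split} give $|\dot\beta|\leq|\dot\beta^h|\leq|\dot\alpha^h|\leq C|dT(\dot\alpha)|$. Therefore
\begin{equation}\label{past}
\delta_R(p_Tm,p_Tm')\leq Ca,\qquad d_0(p_Tm,p_Tm')\leq Ca,
\end{equation}
where the second inequality is obtained by taking for $R$ the level of $T$ through $m'$.

The map $F_i=F_{R_i,\min u_i}$ is defined by following timelike curves, so $d_0(F_ix,x)\leq Ca_i$ by \eqref{past}. By Proposition~\ref{maps}(ii), $d_0\leq\delta_i+2Ca_i$. Hence $\delta_i\to d_0$.

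Now let $\alpha,\beta$ be past inextendible causal curves. For small $a$ put $x_a=p_T(\alpha\cap\widetilde S^T_a)$ and $y_a=p_T(\beta\cap\widetilde S^T_a)$. By \eqref{past}, $x_a$ converges in $\Sigma_T$ as $a\to0$. Its limit $e(\alpha)$ satisfies $d_0(x_a,e(\alpha))\leq Ca$. Fix $a$. For large $i$, \eqref{past} gives
$$\big|d_{R_i}(\alpha\cap\widetilde R_i,\beta\cap\widetilde R_i)-\delta_i(x_a,y_a)\big|\leq2Ca .$$
Moreover $\delta_i(x_a,y_a)$ tends to $d_0(x_a,y_a)$, which is within $2Ca$ of $d_0(e(\alpha),e(\beta))$. Letting $a\to0$ gives the stated limit.

Apply this to the lines of a monotone congruence $p$ and to its slices $S_k$. We find that $e$ induces an equivariant isometric embedding $\Sigma_p\to\Sigma_T$. If $x\in X$ and $\alpha$ is the line of $p$ through $\sigma^T_{S^T_a}(x)$, then $d_0(x,e(\alpha))\leq Ca$. So the image is dense. It is also complete, and hence equal to $\Sigma_T$.
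\end{proof}

\subsection{The non-positively curved case}
Suppose that the spaces $(X,d_a)$ are $\CAT(0)$. Then $\Sigma_T$ is $\CAT(0)$ by the $4$-point criterion. The next proposition takes the place of the minimality of the dual tree in \cite{Bel1}.

\begin{prop}\label{minimal}
A closed convex $\Gamma$-invariant subset $C$ of $\Sigma_T$ which contains the image of a point $z\in X$ is equal to $\Sigma_T$.
\end{prop}
\begin{proof}
We use the classical straightening of simplices. Triangulate $S^T_1$ with ordered vertices, lift the triangulation to $X$, and send its vertices equivariantly into $\Gamma z$. For $a>0$, extend this map over the simplices by iterated geodesic coning in $(X,d_a)$. The extension is continuous and equivariant. The geodesic homotopy shows that the induced self-map of the closed manifold $S^T_1$ is homotopic to the identity. So this self-map is onto, and the extension is onto too. Consequently there is a finite set $K_0\subset\Gamma z$, independent of $a$, such that
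$$X=\Gamma\cdot K^a_n ,$$
where $K^a_0=K_0$ and $K^a_{j+1}$ is the union of the $d_a$-geodesics with endpoints in $K^a_j$.

Let $b_i\to0$. Say that $y_i\in X$ converges \emph{strongly} to $y\in\Sigma_T$ if $\limsup_id_{b_i}(y_i,w)$ tends to $0$ as $w\in X$ tends to $y$ for $d_0$. By the triangle inequality this implies that $d_0(y_i,y)\to0$, and that $d_{b_i}(y_i,y'_i)\to d_0(y,y')$ whenever $y'_i$ converges strongly to $y'$. Constant sequences converge strongly.

We claim that every sequence $y_i\in K^{b_i}_j$ has a subsequence converging strongly to a point of $C$. This is clear for $j=0$. For the inductive step, let $y_i$ be the point of parameter $t_i\in[0,1]$ on the $d_{b_i}$-geodesic from $y'_i$ to $y''_i$. After extraction, $t_i\to t$ and $y'_i,y''_i$ converge strongly to $y',y''\in C$. For $w\in X$ the $\CAT(0)$ inequality gives
$$\limsup_id_{b_i}(y_i,w)^2\leq(1-t)\,d_0(y',w)^2+t\,d_0(y'',w)^2-t(1-t)\,d_0(y',y'')^2 .$$
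The right side tends to $0$ as $w$ tends to the point of parameter $t$ on $[y',y'']$, and this point is in $C$. The claim follows.

Given $x\in X$, choose $\gamma_i$ with $\gamma_ix\in K^{b_i}_n$. By the claim, $d_0(x,C)=d_0(\gamma_ix,C)$ tends to $0$ along a subsequence. So $C$ contains the image of $X$, which is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines} in case 1)]
Let $F_i=F_{R_i,\min u_i}$. Choose minimum points $z_i$ of $u_i$ in a compact fundamental set. We may assume that $z_i\to z$ in $X$. Put
$$\phi(x)=\limsup_id_0(F_ix,x).$$
By Proposition~\ref{maps}(iii) and (iv), $\phi(z)=0$ and $\phi(x)\leq\phi(y)+2d_0(x,y)$. So $\phi$ extends to a $\Gamma$-invariant $2$-Lipschitz function on $\Sigma_T$.

The closed set $C=\phi^{-1}(0)$ is convex. Indeed, let $x,y\in C$ be at distance $2r$, with midpoint $m$. Choose $x',y',m'\in X$ within $\epsilon$ of $x,y,m$. Then
$$\limsup_id_0(F_im',x)\leq d_0(m',x')+\phi(x')+\epsilon\leq r+5\epsilon ,$$
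and likewise for $y$. The $\CAT(0)$ inequality gives $\limsup_id_0(F_im',m)^2\leq(r+5\epsilon)^2-r^2$. Letting $\epsilon\to0$ we get $\phi(m)=0$.

By Proposition~\ref{minimal}, $\phi$ vanishes identically. We conclude from Proposition~\ref{maps}(ii), which gives $d_0(x,y)\leq\delta_i(x,y)+d_0(F_ix,x)+d_0(F_iy,y)$.
\end{proof}

\subsection{The case of locally compact orbits}
Call $z\in X$ \emph{tame} if the closure of its orbit in $\Sigma_T$ is locally compact. Equivalently, there is $r>0$ such that $\{w\in\Gamma z:d_0(z,w)\leq3r\}$ is totally bounded for $d_0$. The set $E$ is the image in $\bar\Sigma_T$ of the points which are not tame. Near a tame orbit, recurrence gives a substitute for Lemma~\ref{surj}.

\begin{lemm}\label{recurrence}
Let $z$ be tame and let $r$ be as above. Let $F_i$ be equivariant bijections of $X$ such that $d_0(F_ix,F_iy)\leq d_{a_i}(x,y)$ for all $x,y$, and $d_0(F_iz,z)\to0$. Let $0<\eta<r/8$. Then for large $i$,
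$$d_0(x,w)\leq d_0(F_ix,w)+4\eta$$
for all $x\in X$ and $w\in\Gamma z$ with $d_0(x,w)\leq r/2$.
\end{lemm}
\begin{proof}
Choose an integer $P$ such that any $P+1$ points of $\Gamma z$ at mutual distances at most $3r$ include two at distance less than $\eta$. Choose an integer $Q$ such that any $Q+1$ points of $\bar\Sigma_T$ include two at distance less than $\eta/P$. Put $\epsilon=\eta/(PQ)$. We first show that, for large $i$, the map $F=F_i$ satisfies
\begin{align}
\bar d_0(x,y)&\leq\bar d_0(Fx,Fy)+\epsilon&&\text{for all }x,y\in X,\label{u1}\\
d_0(Fx,w)&\leq d_0(x,w)+\epsilon&&\text{for }x\in X,\ w\in\Gamma z,\ d_0(x,w)\leq r.\label{u2}
\end{align}
The first inequality is Lemma~\ref{surj}. Suppose that the second fails along a subsequence, for pairs $(x_i,w_i)$. By equivariance we may assume that $x_i$ converges in $X$. The $w_i$ then eventually lie in a set of diameter at most $3r$, so we may assume that they form a Cauchy sequence for $d_0$. For fixed $j$ and $i\to\infty$,
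\begin{align*}
d_0(F_ix_i,w_i)&\leq d_{a_i}(x_i,w_j)+d_0(F_iz,z)+d_0(w_j,w_i)\\
&\leq d_0(x_i,w_i)+2d_0(w_j,w_i)+o(1).
\end{align*}
For large $j$ this is a contradiction.

Now fix $F$ satisfying \eqref{u1} and \eqref{u2}, and fix $x$. Two of the points $x,Fx,\dots,F^Qx$ are at $\bar d_0$-distance less than $\eta/P$. Applying \eqref{u1} at most $Q$ times, we find $1\leq k\leq Q$ and $\gamma\in\Gamma$ with $d_0(F^kx,\gamma x)<2\eta/P$. Applying \eqref{u2} at most $Q$ times, we deduce that
\begin{equation}\label{step}
d_0(x,\gamma^{-1}v)\leq\min\big(d_0(x,v),\,d_0(Fx,v)\big)+3\eta/P
\end{equation}
for every $v\in\Gamma z$ with $d_0(x,v)\leq r-\eta$.

Let $d_0(x,w)\leq r/2$ and put $v_j=\gamma^{-j}w$. By induction, \eqref{step} gives for $1\leq j\leq P$
$$d_0(x,v_j)\leq\min\big(d_0(x,w),\,d_0(Fx,w)\big)+3\eta j/P\leq r-\eta .$$
So two of the points $v_0,\dots,v_P$ are at distance less than $\eta$. Since $\gamma$ is an isometry, $d_0(w,v_j)<\eta$ for some $1\leq j\leq P$. Hence $d_0(x,w)\leq d_0(x,v_j)+\eta\leq d_0(Fx,w)+4\eta$.
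\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines} in case 2)]
Cut a minimizing $\delta_i$-geodesic from $x$ to $y$ at a point where $u_i$ is smallest, and pass to a subsequence along which the lengths of the two pieces converge. We see that it is enough to prove the following statement.

\emph{If $\alpha_i:[0,1]\to X$ is $\lambda$-Lipschitz for $\delta_i$, and $u_i\circ\alpha_i$ attains its minimum at $1$, then $\limsup d_0(\alpha_i(0),\alpha_i(1))\leq\lambda$.}

Put $f_i(t)=d_0(\alpha_i(0),\alpha_i(t))$, and consider the closed set
$$A_i=\Big\{t\in[0,1]:u_i(\alpha_i(t))=\min_{[0,t]}u_i\circ\alpha_i\Big\},$$
which contains $0$ and $1$. Take a subsequence realizing the upper limit. By Corollary~\ref{three} and Proposition~\ref{quotient}, we can extract further so that:
\begin{itemize}
\item $f_i$ converges uniformly to a Lipschitz function $f$;
\item the projection of $\alpha_i$ to $\bar\Sigma_T$ converges uniformly to a Lipschitz curve $\bar\alpha$;
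\item $A_i$ converges to a closed set $A$ in the Hausdorff topology.
\end{itemize}
We have to show that $f(1)\leq\lambda$.

Let $]s,t[$ be a component of $[0,1]\setminus A$. It is the limit of components $]s_i,t_i[$ of $[0,1]\setminus A_i$. The function $u_i\circ\alpha_i$ has the same value $c_i$ at $s_i$ and $t_i$, and is at least $c_i$ in between. By Proposition~\ref{maps}(i) and (ii), $d_0(\alpha_i(s_i),\alpha_i(t_i))\leq\lambda(t_i-s_i)$. Therefore
\begin{equation}\label{gap}
f(t)-f(s)\leq\lambda(t-s).
\end{equation}

Now let $t\in A$, $t>0$. Choose $t_i\in A_i$ tending to $t$, and let $F_i=F_{R_i,c_i}$ with $c_i=u_i(\alpha_i(t_i))$. For $s<t$ and large $i$, Proposition~\ref{maps}(i) and (ii) give
\begin{equation}\label{record}
d_0(F_i\alpha_i(s),\alpha_i(t_i))\leq\lambda(t_i-s).
\end{equation}
Together with Proposition~\ref{maps}(iv), this yields
\begin{equation}\label{wild}
f(t)-f(s)\leq\lambda(t-s)+2\bar d_0(\bar\alpha(s),\bar\alpha(t)).
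\end{equation}
Suppose in addition that $\bar\alpha(t)\notin E$. Along a subsequence we can write $\alpha_i(t_i)=\gamma_iz_i$, where $z_i$ converges in $X$ to a point $z$, which is tame. Since $F_i$ fixes $z_i$, we have $d_0(F_iz,z)\to0$. If $3\lambda(t-s)<r/2$, Corollary~\ref{three} allows us to apply Lemma~\ref{recurrence} to $x=\alpha_i(s)$ and $w=\gamma_iz$, with $\eta$ arbitrarily small. With \eqref{record} we obtain $f(t)-f(s)\leq\lambda(t-s)$ for all $s<t$ close to $t$.

So $f'\leq\lambda$ almost everywhere on $A\setminus\bar\alpha^{-1}(E)$. By the area formula for Lipschitz maps into metric spaces \cite{Kir}, the speed $\lim_{s\to t}\bar d_0(\bar\alpha(s),\bar\alpha(t))/|t-s|$ vanishes almost everywhere on the preimage of a set of zero $1$-dimensional Hausdorff measure. Thus \eqref{wild} gives $f'\leq\lambda$ almost everywhere on $A\cap\bar\alpha^{-1}(E)$ as well. Integrating $f'$ over $A$, and adding \eqref{gap} over the components of the complement, we get $f(1)\leq\lambda$.
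\end{proof}

\subsection{The (2+1)-dimensional case}
Suppose that $n=2$. Passing to a double cover of $M$ does not change $X$, $d_0$ or $\delta_i$, so we may assume that the surface $S=S^T_1$ is orientable. Case 3) of Theorem~\ref{lines} then follows from case 2) and the next proposition.

\begin{prop}
If $S$ is an orientable surface, then $E$ has at most $\max(1,-\chi(S))$ points.
\end{prop}
\begin{proof}
If $S$ is a sphere then $E$ is empty. Otherwise $X$ is a plane, and each non-trivial element of $\Gamma$ is topologically conjugate to a translation. For $z\in X$ and $\epsilon>0$, let $\Gamma_\epsilon(z)$ be the subgroup generated by the $\gamma$ with $d_0(z,\gamma z)<\epsilon$.

We first show that $z$ is tame if some $\Gamma_\epsilon(z)$ is cyclic. This is clear if the group is trivial, so let $\gamma\neq1$ be a generator. Let $c$ be a minimizing $d_a$-geodesic from $z$ to $\gamma^kz$, $k\neq0$. Hopf's chord theorem \cite{Hop} says that a plane continuum which meets its translate by $kv$, for an integer $k\neq0$, meets its translate by $v$. So there is $y\in c$ with $\gamma y\in c$, and
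$$d_a(z,\gamma z)\leq d_a(z,\gamma y)+d_a(y,z)\leq2d_a(z,\gamma^kz).$$
The same inequality then holds for $d_0$. So either all the $\gamma^kz$ are at $d_0$-distance $0$ from $z$, or all those with $k\neq0$ are at distance at least $\frac12d_0(z,\gamma z)>0$. In both cases the orbit of $z$ in $\Sigma_T$ is discrete, and $z$ is tame.

Now let $z_1,\dots,z_m$ represent distinct points of $E$, with $m\geq2$, and let $\epsilon$ be smaller than their mutual $\bar d_0$-distances. A locally cyclic subgroup of a surface group is cyclic. Hence for each $j$, finitely many elements $\gamma$ with $d_0(z_j,\gamma z_j)<\epsilon$ already generate a non-cyclic group. For small $a$, they are represented by loops of $d_a$-length less than $\epsilon$, based at the projection of $z_j$ to $S$. Loops with different indices $j$ are disjoint. Taking neighborhoods, we get disjoint compact connected subsurfaces $W_1,\dots,W_m$ of $S$ whose fundamental groups have non-cyclic image in $\Gamma$.

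Add to $W_j$ the components of $S\setminus W_j$ which are discs. No $W_k$ is contained in a disc, so the enlarged subsurfaces are still disjoint. Each has non-empty boundary and non-cyclic fundamental group, and hence Euler characteristic at most $-1$. No component of the complement of their union is a disc, so these components have non-positive Euler characteristic. Therefore $\chi(S)\leq-m$.
\end{proof}

\section{Convex slices which are not levels}
\begin{proof}[Proof of Proposition~\ref{example}]
On $]0,+\infty[\,\times(\R/2\pi\mathbb Z)\times\mathbb T^{n-1}$ consider
$$g=-N(t,x)^2dt^2+e^{2t}dx^2+dy^2,$$
where $dy^2$ is a flat metric. For any smooth $N>0$, the coordinate $t$ is a quasi-concave time. Let $\gamma\in\Gamma$ be the class of the $x$-circle. By Theorem~\ref{main} 2), $\gamma$ moves every point of $\Sigma$ by at least $2\pi$.

We choose $N$ so that the graphs $t=u_k(x)=4^{-k}(1+\frac12\cos x)$, $k\geq1$, are convex and short. These graphs lie in disjoint intervals of $t$, so we can prescribe $N$ and $\partial_tN$ freely along each of them. Fix $k$ and write $u=u_k$, $\nu(x)=N(u(x),x)$ and $w=\nu u'e^{-u}$. Choose a smooth $\nu>0$, equal to $1$ near the critical points $0$ and $\pi$ of $u$, such that $|w|<1$ and
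$$\int_0^{2\pi}e^u\sqrt{1-w^2}\,dx<\frac1k .$$
This is possible because $|w|$ can be taken arbitrarily close to $1$ outside arbitrarily small neighborhoods of $0$ and $\pi$. The graph is then a slice, and $\gamma$ moves every point of its lift by less than $1/k$.

The second fundamental form of the graph vanishes on the $y$-directions. On $v=u'\partial_t+\partial_x$ it has the sign of
$$-\Hess(t-u(x))(v,v)=u''-2u'^2+\frac{e^{2u}}{\nu^2}+\frac{\nu'}{\nu}u'(2-w^2)-\frac{\partial_tN}{\nu}\,u'^2(1-w^2).$$
At $0$ and $\pi$ the sum of the first four terms is $u''+e^{2u}>0$, so this sum is positive near these two points. Elsewhere $u'^2(1-w^2)/\nu$ is bounded below by a positive constant. Taking for $\partial_tN$ a sufficiently negative constant along the graph makes the whole expression positive.

The graphs thus form a receding sequence of smooth convex slices. The displacement of $\gamma$ on their lifts tends uniformly to $0$, so these lifts do not converge to $\Sigma$.
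\end{proof}

\end{document}
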